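\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\F}{\mathsf F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Cov}{Cov}

\title{The Minimum Number of Perfect Matchings in Dirac Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an $n$-vertex $k$-uniform hypergraph whose relative minimum $d$-degree $p$ exceeds the threshold for a perfect matching. For $d\ge k/2$, Kwan, Safavi and Wang showed that it contains at least a $(p-o(1))^{n/k}$ fraction of all possible perfect matchings. They asked for the correct bound when $d<k/2$.

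We prove that for all $d<k$ the fraction is at least $(c-o(1))^{n/k}$, where $c>0$ is an absolute constant, and we find the optimal base in three regimes. For infinitely many pairs $(d,k)$, including $(1,3)$, its value at the Dirac threshold is exactly $(1-1/k)^{k-1}$. For $d\ge 0.26k$ and $k\to\infty$ we determine it for every $p$; in particular, random hypergraphs are asymptotically extremal throughout the Dirac range precisely when $d/k\ge 0.383\ldots$. For $d=o(k)$ and $p\ge 0.9$ its limit is given by a Gaussian formula, and both random hypergraphs and space barriers are beaten by another construction.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Counting perfect matchings above the Dirac threshold}
A graph of even order $n$ and minimum degree $pn\ge n/2$ has a perfect matching, by Dirac's theorem. Cuckler and Kahn~\cite{CK1,CK2} proved that it contains at least a $(p-o(1))^{n/2}$ fraction of the perfect matchings of $K_n$. Random graphs show that this is optimal. We study the same question for $k$-uniform hypergraphs ($k$-graphs).

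For $1\le d<k$, let $\delta_d(G)$ be the least number of edges of a $k$-graph $G$ containing a set of $d$ vertices. The \emph{Dirac threshold} $\alpha_d(k)$ is the infimum of those $p$ for which $\delta_d(G)\ge p\binom{n-d}{k-d}$ forces a perfect matching, for all large $n$ divisible by $k$. It is now known that
\begin{equation}\label{eq:alpha}
\alpha_d(k)=\max\{1/2,\;1-(1-1/k)^{k-d}\}.
\end{equation}
This follows from a reduction of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} and the recent proofs of the conjectures of Feige and Samuels~\cite{FHWYZZ,NW,Ling}; see \cite{MS} for an exposition. Note that $\alpha_d(k)<1-1/e$.

\begin{definition}[Minimum matching rate]
Write $\Phi(G)$ for the number of perfect matchings in $G$. For $\alpha_d(k)<p<1$, let
\[
\rho_{d,k}(p)=\liminf_{n\to\infty,\;k\mid n}\ \min_G\left(\frac{\Phi(G)}{\Phi(K_n^{(k)})}\right)^{k/n},
\]
where $G$ ranges over $n$-vertex $k$-graphs with $\delta_d(G)\ge p\binom{n-d}{k-d}$.
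\end{definition}

Random $k$-graphs give $\rho_{d,k}(p)\le p$. A \emph{fractional perfect matching} is a nonnegative edge weighting $\boldsymbol x$ with total weight $1$ at each vertex, and the \emph{entropy} $h(G)$ is the maximum of $\sum_e\boldsymbol x[e]\ln(1/\boldsymbol x[e])$ over all such weightings. Kwan, Safavi and Wang proved the following.

\begin{theorem}[\cite{KSW}]\label{thm:KSW}
Fix $1\le d<k$ and $\alpha_d(k)<p<1$. If $G$ is an $n$-vertex $k$-graph with $k\mid n$ and $\delta_d(G)\ge p\binom{n-d}{k-d}$, then $\ln\Phi(G)=h(G)-(1-1/k)n+o(n)$. If $d\ge k/2$, then $\rho_{d,k}(p)=p$.
\end{theorem}

\subsection{The range $d<k/2$}
Sauermann observed that $\rho_{1,3}(p)<p$ for $p$ near the threshold $5/9$ (see \cite[Section~5]{FHM}). The problem of finding $\rho_{d,k}(p)$ for $d<k/2$ was raised by Ferber, Hardiman and Mond~\cite{FHM}, and it is the first problem that Kwan, Safavi and Wang single out in \cite{KSW}.

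The spread measures of \cite{KKKOP,PSSS} give a positive lower bound, which depends on $k$, $d$ and $p-\alpha_d(k)$. Gvozdi\'c~\cite{Gv} proved that $\rho_{d,k}(p)=p$ for $p>1-1/k$, and for $p>1-d/k$ when $d\mid k$. We are not aware of any earlier sharp bound in a case where $\rho_{d,k}(p)<p$.

\subsection{Main results}
Our first result gives $\rho_{d,k}(p)$ up to a constant factor, for all values of the parameters. Thus the rate jumps from zero to an absolute constant as the degree crosses the Dirac threshold.

\begin{theorem}\label{thm:absolute}
There is an absolute constant $c>0$ such that $\rho_{d,k}(p)\ge c$ for all $1\le d<k$ and $\alpha_d(k)<p<1$.
\end{theorem}

A \emph{space barrier} consists of all $k$-sets that meet a fixed set of vertices. For infinitely many pairs $(d,k)$ we show that space barriers give the exact size of the jump.

\begin{theorem}\label{thm:threshold}
Suppose that $(1-1/k)^{k-d}\le 1/2$ and
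\begin{equation}\label{eq:range}
\frac1k+\frac1{k-1}+\dots+\frac1{k-d+1}\ge 0.3.
\end{equation}
Then $\rho_{d,k}(p)\ge(1-1/k)^{k-1}$ for all $\alpha_d(k)<p<1$, and $\rho_{d,k}(p)\to(1-1/k)^{k-1}$ as $p\downarrow\alpha_d(k)$.
\end{theorem}

For $k=2$ this is the Cuckler--Kahn constant $1/2$. In Sauermann's case $(d,k)=(1,3)$ the optimal constant is $4/9$. The hypotheses also hold for $(2,6)$ and $(2,7)$, and whenever $k$ is large and $0.26k\le d\le 0.306k$.

For large $k$ we can determine the entire function $\rho_{d,k}$ in this range. For $\lambda\ge1$, let
\[
\cB(\lambda)=\inf_{0<u\le\lambda}e^{-\lambda}(e^u-1)(\lambda/u)^\lambda .
\]
This is a continuous increasing function with $\cB(1)=1/e$. It arises from the space barrier on a set of $\lambda n/k$ vertices.

\begin{theorem}\label{thm:linear}
Fix $\delta\in[0.26,1/2]$ and $p$ with $\max\{1/2,1-e^{\delta-1}\}<p<1$. If $k\to\infty$ and $d/k\to\delta$, then
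\[
\rho_{d,k}(p)\to\min\left\{p,\;\cB\left(\frac{-\ln(1-p)}{1-\delta}\right)\right\}.
\]
The limit equals $p$ for all such $p$ if and only if $\delta\ge\delta^*$, where $\delta^*=1-(\ln 2)/\cB^{-1}(1/2)=0.383\ldots$.
\end{theorem}

It is natural to guess that a random hypergraph or a space barrier is always extremal. This is false when $d$ is small compared to $k$. Let $\F$ be the standard normal distribution function, and for $p\in(1/2,1)$ let
\[
\cG(p)=\inf_{w\ge0}e^{w^2/2}\,\F\bigl(\F^{-1}(p)-w\bigr).
\]

\begin{theorem}\label{thm:gauss}
For all $1\le d<k$ and $0.9\le p<1$ we have $\rho_{d,k}(p)\ge\cG(p)$. Conversely, if $d/k\to0$ then $\limsup\rho_{d,k}(p)\le\cG(p)$ for each $p\in[1-1/e,1)$. In particular, for $0.9\le p<1$,
\[
\rho_{d,k}(p)\to\cG(p)\qquad\text{as }d/k\to0.
\]
\end{theorem}

The upper bound comes from the $k$-sets with at least $j$ vertices in a fixed set, for large $j$. For example $\cG(0.9)=0.875\ldots$, whereas $\cB(\ln 10)=0.883\ldots$. Also $\cG(1-1/e)=0.347\ldots<1/e$, so Theorem~\ref{thm:threshold} is false without a hypothesis such as \eqref{eq:range}.

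The lower bounds have two ingredients. The first is a reduction to sums of independent random variables. We pass to the dual of the entropy problem, and repeatedly take the link of a lightest vertex in an optimal dual solution. This combines the use of lightest vertices in \cite{AFHRRS} with an induction on capacity in the spirit of Gurvits~\cite{Gu}.

The second ingredient is a log-convexity property of exponential tilting (Lemma~\ref{lem:logconvex}). It loses nothing for a binomial variable with an integer threshold, so it gives sharp bounds at both the space barrier and the Gaussian limit. In Section~\ref{sec:space} we also follow the conditional mean of a sum below its threshold. That idea is taken from the proof of Feige's inequality presented by Milojevi\'c and Sudakov~\cite{MS}, who credit Ling and Han (see \cite{Ling,HN}).

\subsection{Further directions}
We do not solve the problem completely. For fixed $k$, the function $\rho_{d,k}$ remains unknown on part of its domain, even for $(d,k)=(1,3)$. For $k\to\infty$, the main remaining cases are $0<\delta<0.26$, and $\delta=0$ with $p<0.9$. We conjecture that the limit in Theorem~\ref{thm:gauss} holds for all $p\ge1-1/e$, and that the best constant in Theorem~\ref{thm:absolute} is $\cG(1-1/e)$.

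\subsection{Notation}
Throughout, $m=k-d$ and $q=1-p$. We write $\varphi=\F'$ and $x_+=\max\{x,0\}$, and $\E[Y;\mathcal E]$ means $\E[Y\mathbf 1_{\mathcal E}]$. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains preliminaries, and Section~\ref{sec:reduction} gives the reduction. The lower bounds in Theorems~\ref{thm:threshold} and~\ref{thm:linear} are proved in Section~\ref{sec:space}, Theorem~\ref{thm:absolute} in Section~\ref{sec:absolute}, and the lower bound in Theorem~\ref{thm:gauss} in Section~\ref{sec:gauss}. The upper bounds are in Section~\ref{sec:upper}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Entropy and capacity}
Let $|V|=n$, and let $u_1,\dots,u_k$ be independent uniform elements of $V$. For a symmetric function $W\colon V^k\to[0,1]$, define
\[
\capa(W)=\inf_{x\colon V\to\mathbb R}e^{k\bar x}\,\E\bigl[W(u_1,\dots,u_k)e^{-x(u_1)-\dots-x(u_k)}\bigr],
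\]
where $\bar x$ is the average of $x$. Adding a constant to $x$ does not change this expression. We identify a $k$-graph with the indicator function of its ordered edges.

\begin{fact}\label{fact:cap}
In the setting of Theorem~\ref{thm:KSW}, we have $(\Phi(G)/\Phi(K_n^{(k)}))^{k/n}=(1+o(1))\capa(G)$.
\end{fact}
\begin{proof}
Write $x(e)=\sum_{v\in e}x(v)$. The Gibbs variational principle and the minimax theorem give
\[
\inf_x\Bigl(k\bar x+\ln\sum_{e\in E(G)}\exp(-x(e))\Bigr)=\max_\nu\inf_x\Bigl(\sum_e\nu(e)\ln\frac1{\nu(e)}+k\bar x-\sum_e\nu(e)x(e)\Bigr),
\]
where $\nu$ ranges over probability distributions on $E(G)$. The inner infimum is $-\infty$ unless $(n/k)\nu$ is a fractional perfect matching. Hence $h(G)=\frac nk\ln\bigl(n^{k-1}\capa(G)/(k-1)!\bigr)$. Now apply Theorem~\ref{thm:KSW} to $G$ and to $K_n^{(k)}$, whose capacity is $1-o(1)$ by the AM--GM inequality.
\end{proof}

\subsection{Exponential tilting}\label{sec:tilt}
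Let $X$ be a real random variable with finite support and mean $\mu$. Let $X_0,\dots,X_m$ be independent copies of $X$, and set $S=X_1+\dots+X_m$ and $D=X_1-X_0$.

For $0<p<1$, the \emph{upper $p$-part} of $S$ is the function $L=L(S)\in[0,1]$ with $\E L=p$ that equals $0$ for $S<s_0$ and $1$ for $S>s_0$, for a suitable threshold $s_0$. We write $U=1-L$. Among $[0,1]$-valued variables of mean at least $p$, the variable $L$ minimises $\E[Le^{-S}]$. Among those of mean $q$, the variable $U$ minimises $\E[US]$. Also, $\E[Le^{-S}]/p$ is nondecreasing in $p$.

Let $\E_t$ denote expectation after the law of each $X_i$ is reweighted in proportion to $e^{-tX_i}$. Keeping the function $U$ fixed, define
\[
N(t)=-\ln\E e^{-tX},\qquad \mu_t=N'(t)=\E_tX,\qquad \Psi(t)=(m+1)(\mu t-N(t)),\qquad q(t)=\E_tU.
\]

\begin{lemma}\label{lem:logconvex}
If $X$ is not constant, then $q'(t)e^{-(m+1)N(t)}$ is positive and log-convex on $\mathbb R$. Consequently, so is $q'(t)e^{\Psi(t)}$.
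\end{lemma}
\begin{proof}
We have $q'(t)=\Cov_t(S,L)>0$. By symmetry, $q'(t)=m\Cov_t(X_1,L)=\frac m2\E_t[D(L(S)-L(S-D))]$. Therefore
\[
q'(t)e^{-(m+1)N(t)}=\frac m2\,\E\bigl[D\,(L(S)-L(S-D))\,e^{-t(X_0+S)}\bigr].
\]
Since $L$ is nondecreasing, the right-hand side is a nonnegative combination of exponential functions of $t$.
\end{proof}

We will also use Esseen's form of the Kolmogorov--Rogozin inequality~\cite{Es}: for all $x\in\mathbb R$ and $r>0$,
\begin{equation}\label{eq:esseen}
\Pr[|S-x|\le r]^2\cdot m\,\E\min\{1,D^2/r^2\}=O(1).
\end{equation}

\section{From hypergraphs to sums of independent random variables}\label{sec:reduction}

For $0\le a<1$ and $0\le i\le d$, let
\[
\Pi_i(a)=\prod_{j=0}^{i-1}\frac{(k-j)(1-a)}{k-j-ka},
\]
interpreted as $\infty$ if some denominator is not positive. Write $\Pi=\Pi_d$ and $\Gamma=\sum_{j<d}j/(k-j)$. Then $\Pi(0)=1$, and wherever $\Pi$ is finite,
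\begin{equation}\label{eq:Pi}
(\ln\Pi)'(a)=\sum_{j<d}\frac{j}{(k-j-ka)(1-a)}\ge\frac\Gamma{1-a}.
\end{equation}
In particular $\ln\Pi$ is nondecreasing and convex, and the same holds for each $\ln\Pi_i$. For $0<p<1$, define
\[
R(p)=\inf_X\ \Pi(\Pr[X>0])\;\E\bigl[Le^{k\mu-S}\bigr].
\]
Here $X$ ranges over nonnegative, finitely supported variables with $\Pr[X=0]>0$, and $L$ is the upper $p$-part of $S$. Note that $R(p)/p$ is nondecreasing.

\begin{proposition}\label{prop:reduction}
If $\alpha_d(k)<p<1$ and $0<p'<p$, then $\rho_{d,k}(p)\ge R(p')$.
\end{proposition}
\begin{proof}
Let $n$ be large and $\delta_d(G)\ge p\binom{n-d}{m}$. Put $W=\max\{G,\varepsilon\}$ for $0<\varepsilon<1$. Interchanging infima shows that $\capa(G)=\inf_\varepsilon\capa(W)$. By Fact~\ref{fact:cap}, it is enough to prove $\capa(W)\ge(1-k/n)^dR(p')$.

We choose distinct vertices $v_1,\dots,v_d$ one at a time. Given $v_1,\dots,v_i$, write
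\[
P_i(x)=\E\bigl[W(v_1,\dots,v_i,u_{i+1},\dots,u_k)e^{-x(u_{i+1})-\dots-x(u_k)}\bigr],\qquad
J_i=\min_x\ \Pi_i(a(x))\,e^{k\bar x}P_i(x).
\]
The minimum is over $x\colon V\to[0,\infty)$ with $\min x=0$ and $x(v_1)=\dots=x(v_i)=0$, and $a(x)$ is the fraction of vertices at which $x>0$. It is attained, since the objective is lower semicontinuous and at least $\varepsilon n^{-k}e^{k\bar x}$. We have $J_0=\capa(W)$.

\medskip\noindent\textbf{Choosing the next vertex.}
Let $i<d$, let $x$ attain $J_i$, and write $a=a(x)$. Then $x$ has a zero outside $\{v_1,\dots,v_i\}$. This is clear for $i=0$. If it failed for some $i\ge1$, we could subtract a small $t>0$ from all the other $n-i$ values. That would multiply the objective by at most $\exp(-tk(1-i/n)+t(k-i))<1$.

For $v\in V$, let $\pi(v)P_i(x)$ be the expectation defining $P_i(x)$, conditioned on $u_{i+1}=v$. So $\pi$ is positive and has average $1$. If $x(v)>0$, differentiating the objective in $x(v)$ gives $\pi(v)=k/(k-i)$. Thus
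\[
\frac1n\sum_{v:\,x(v)=0}\pi(v)=1-\frac{ka}{k-i},
\]
and in particular $1-a>i/k$. The number of zeros outside $\{v_1,\dots,v_i\}$ is therefore $(1-a)n-i\ge(1-a)(n-k)$. So one of them, which we call $v_{i+1}$, satisfies
\[
\pi(v_{i+1})\le\frac1{1-k/n}\cdot\frac{k-i-ka}{(k-i)(1-a)}.
\]
The same $x$ is admissible for $J_{i+1}$, and $P_{i+1}(x)=\pi(v_{i+1})P_i(x)$. Hence $J_{i+1}\le J_i/(1-k/n)$.

\medskip\noindent\textbf{The final link.}
Let $x$ attain $J_d$, and let $X$ be its value at a uniformly random vertex. The variable $W(v_1,\dots,v_d,u_{d+1},\dots,u_k)$ has mean at least $m!\,\delta_d(G)/n^m\ge p'$. Replacing it by the upper $p'$-part of $S$ shows that $J_d\ge R(p')$.
\end{proof}

Jensen's inequality already gives $\E[Le^{-S}]\ge pe^{-m\mu/p}$, so $R(p)\ge p$ for $p\ge1-d/k$. This recovers the second assertion of Theorem~\ref{thm:KSW}.

\section{Lower bounds in Theorems~\ref{thm:threshold} and~\ref{thm:linear}}\label{sec:space}

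\subsection{A comparison lemma}\label{sec:comparison}
In the setting of Section~\ref{sec:tilt}, suppose that $X$ is nonnegative and not constant. Define
\begin{gather*}
a_*=1-q^{1/m},\qquad \tau(t)=q(t)^{-1/m}-1,\qquad \beta=-\tau'(0)/\tau(0)>0,\\
\xi(t)=-\ln\bigl(\E[Ue^{-tS}]/q\bigr),\qquad A=\xi'(0)=\E[US]/q,\qquad \chi(t)=(1+1/m)(At-\xi(t)).
\end{gather*}
The function $\xi$ is nondecreasing and concave, with $\xi(0)=0$. So $\chi$ is convex, $\chi(0)=\chi'(0)=0$, and $\chi'\le(1+1/m)A$. We have $\tau(0)=a_*/(1-a_*)$ and $q'(0)=q(m\mu-A)$, and also $q(t)e^{-mN(t)}=qe^{-\xi(t)}$. It follows that
\begin{equation}\label{eq:identities}
\mu=A/m+a_*\beta,\qquad \E[Le^{-tS}]=qe^{-\xi(t)}\bigl((1+\tau(t))^m-1\bigr).
\end{equation}
Choose $\theta\ge0$ so that
\[
g(t)=\beta e^{(\theta-\beta)t-\chi(t)}
\]
is a probability density on $[0,\infty)$. This is possible because the integral is at most $1$ for $\theta=0$, and tends to infinity as $\theta\uparrow\beta+\chi'(\infty)$. Let $Q(t)=\int_t^\infty g$.

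\begin{lemma}\label{lem:comparison}
For all $t\ge0$,
\[
\frac{\tau(t)}{\tau(0)}\ge Q(t)\ge\exp\bigl(-\beta t-(1+1/m)(At-0.7\,\xi(t))\bigr).
\]
\end{lemma}
\begin{proof}
We have
\[
-\tau'(t)=\frac1m\,q'(t)e^{-(m+1)N(t)}\bigl(qe^{-\xi(t)}\bigr)^{-1-1/m}.
\]
By Lemma~\ref{lem:logconvex}, the ratio $-\tau'/(\tau(0)g)$ is log-convex. It equals $1$ at $0$, so for some $t_*\in[0,\infty]$ it is at most $1$ before $t_*$ and at least $1$ after $t_*$. The first inequality follows by integrating over $[0,t]$ if $t\le t_*$, and over $[t,\infty)$ otherwise.

For the second inequality, put $y=-\ln Q$. Since $g$ is log-concave, $y$ is convex, and $y(0)=0$. Integration by parts gives
\[
g(r)=\int_r^\infty(\beta-\theta+\chi')g=(\beta-\theta+\chi'(r))Q(r)+\int_r^\infty\chi''Q.
\]
Taking $r=0$ shows that $\theta=\int_0^\infty\chi''Q$. Dividing by $Q(r)$, we obtain
\begin{equation}\label{eq:hazard}
y'(r)\le\beta+\chi'(r)+\int_r^\infty\chi''(s)\,e^{-y(s)}(e^{y(r)}-1)\,ds.
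\end{equation}
Fix $s>0$ and write $Y=y(s)$. For $r\le s$, convexity gives $e^{-Y}(e^{y(r)}-1)\le e^{-Y}(e^{rY/s}-1)$. The latter expression increases with $r$, so its average over any initial segment of $[0,s]$ is at most
\[
(1-e^{-Y})/Y-e^{-Y}<0.3.
\]
(The maximum over $Y>0$ is $0.2984\ldots$, attained when $e^Y=1+Y+Y^2$.) Integrating \eqref{eq:hazard} now gives
\[
y(t)\le\beta t+\chi(t)+0.3\int_0^\infty\chi''(s)\min\{s,t\}\,ds.
\]
The last integral is $t\chi'(\infty)-\chi(t)\le(1+1/m)\xi(t)$, which proves the lemma.
\end{proof}

\subsection{Reduction to two-point distributions}
Write $T(a,y)=e^{kay}\bigl((1-a+ae^{-y})^m-q\bigr)$.

\begin{proposition}\label{prop:twopoint}
If \eqref{eq:range} holds and $(m+1)a_*\le1$, then $R(p)\ge\inf\{\Pi(a)T(a,y):0\le a\le a_*,\ y\ge0\}$.
\end{proposition}
\begin{proof}
Consider $X$ as in the definition of $R(p)$, and let $a=\Pr[X>0]$. We may assume that $a>0$ and $\Pi(a)<\infty$. If $a\le a_*$, put $y=\mu/a$. Then Jensen's inequality gives $\E[Le^{-S}]\ge\E e^{-S}-q\ge(1-a+ae^{-y})^m-q$, as required.

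Suppose that $a>a_*$. Then $\Pr[S=0]<q$, so $U=1$ when $S=0$. Writing $\xi=\xi(1)$, we deduce that $(1-a)^m\le(1-a_*)^me^{-\xi}$. By \eqref{eq:Pi}, this gives $\Pi(a)\ge\Pi(a_*)e^{\Gamma\xi/m}$.

Define $y\ge0$ by $\tau(1)=\tau(0)e^{-y}$. Condition \eqref{eq:range} says that $\Gamma+d\ge0.3k$, or equivalently $0.7k/m\ge1-\Gamma/m$. Using Lemma~\ref{lem:comparison}, $A\ge\xi\ge0$ and \eqref{eq:identities}, we get
\[
ka_*y\le ka_*\beta+\frac km(m+1)a_*(A-0.7\xi)\le k\mu-(1-\Gamma/m)\xi.
\]
Another application of \eqref{eq:identities} yields
\[
\Pi(a)\E[Le^{k\mu-S}]\ge\Pi(a_*)e^{ka_*y}\,q\bigl((1+\tau(0)e^{-y})^m-1\bigr)=\Pi(a_*)T(a_*,y).\qedhere
\]
\end{proof}

The function $\ln(x^m-q)=m\ln x+\ln(1-qx^{-m})$ is concave for $x>q^{1/m}$. Hence $\ln T(a,y)$ is concave in $a\in[0,a_*]$. Also $T(0,y)=p$. So, if $f$ is any tangent line to the convex function $\ln\Pi$, Proposition~\ref{prop:twopoint} implies
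\begin{equation}\label{eq:endpoints}
R(p)\ge\min\Bigl\{e^{f(0)}p,\;e^{f(a_*)}\inf_{y\ge0}T(a_*,y)\Bigr\}.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:threshold}]
By Proposition~\ref{prop:reduction}, it suffices to bound $R(p)$ at $p=1-(1-1/k)^m\ge1/2$, where $a_*=1/k$. Apply \eqref{eq:endpoints} with the tangent at $1/k$. The product $\Pi(1/k)$ telescopes to $\frac km(1-1/k)^d$, and the binomial theorem gives $T(1/k,y)\ge\frac mk(1-1/k)^{m-1}$. So the second term of the minimum is at least $(1-1/k)^{k-1}$.

If $d=1$, then $f=0$ and the first term is at least $1/2$. Suppose $d\ge2$. Since $(1-1/k)^m\le1/2$, we have $m\ge k/2$ and $m\ge(k-1)\ln2$. Hence $d\le m$ and $d-1\le0.31(k-1)$, so $k\ge5$. By \eqref{eq:Pi},
\[
-f(0)\le\frac1k(\ln\Pi)'(1/k)\le\frac{d(d-1)}{2m(k-1)}\le0.155.
\]
Thus the first term is at least $e^{-0.155}/2>(4/5)^4\ge(1-1/k)^{k-1}$.
\end{proof}

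\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:linear}]
First consider any $p<1-1/e$ for which $\lambda=\ell/(1-\delta)>1$, where $\ell=-\ln q$. For large $k$ the hypotheses of Proposition~\ref{prop:twopoint} hold, since $-\ln(1-\delta)>0.301$ and $(m+1)a_*\to\ell<1$. Apply \eqref{eq:endpoints} with the tangent $f(a)=\Gamma a$ at $0$. We have
\[
ka_*\to\lambda,\qquad e^{\Gamma a_*}\to(1-\delta)^{-\lambda}e^{-\delta\lambda},\qquad T(a_*,y)\to e^{\lambda y-\ell}\bigl(e^{\ell e^{-y}}-1\bigr).
\]
The last convergence is uniform for bounded $y$. Large $y$ may be ignored, because $T(a_*,y)\ge qma_*e^{(ka_*-1)y}$. Substituting $u=\ell e^{-y}$, we find
\begin{equation}\label{eq:limit}
\liminf R(p)\ge\min\{p,\cB(\lambda)\}.
\end{equation}
By Proposition~\ref{prop:reduction} and continuity, this gives the desired lower bound for $p\le1-1/e$.

Recall that $R(p)/p$ is nondecreasing. So if $\cB(\lambda)\ge p$ in \eqref{eq:limit}, then $\liminf\rho_{d,k}(p_1)\ge p_1$ for every admissible $p_1>p$. This applies for $p$ just below $1-1/e$, because $1/(1-\delta)>1.35$ and $\cB(1.35)=0.636\ldots>1-1/e$. That completes the lower bound. When $\delta\ge\delta^*$ it also applies for $p=1/2$, giving $\liminf\rho_{d,k}(p_1)\ge p_1$ for all $p_1>1/2$.
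\end{proof}

\section{An absolute lower bound}\label{sec:absolute}

Without \eqref{eq:range}, the second inequality in Lemma~\ref{lem:comparison} is too weak. Instead, we show that the factor $e^{\theta t}$ in $g$ compensates for the fluctuations of $S$.

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
By Theorem~\ref{thm:KSW} we may assume $m>k/2$. By Proposition~\ref{prop:reduction}, it suffices to prove $\E[Le^{k\mu-S}]=\Omega(1)$ for nonnegative $X$ when $q=(1-1/k)^m$. Then $a_*=1/k$ and $e^{-1}\le q\le e^{-1/2}$. The claim is trivial for constant $X$. Otherwise, we use the notation of Section~\ref{sec:comparison} and rescale $X$ so that $\beta=1$. We must then show that
\[
H(t):=\E[Le^{t(k\mu-S)}]=\Omega(1)\qquad\text{for all }t\ge0.
\]

\medskip\noindent\textbf{Large fluctuations.}
We have $\Cov(S,L)=q'(0)=qm/k\le1$. On the other hand,
\[
\Cov(S,L)=q\E[(S-s_0)L]+p\E[(s_0-S)U]\ge\min\{p,q\}\,\E|S-s_0|.
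\]
Thus $\E|\tilde S|=O(1)$, where $\tilde S$ is the difference of two independent copies of $S$.

Let $\psi(\omega)=\E\cos(\omega D)\in[0,1]$, so that $\psi(\omega)^m=\E\cos(\omega\tilde S)$. For some absolute $\omega_0>0$ we have $\psi^m\ge1/2$ on $[0,\omega_0]$, and there $m(1-\psi)\le-\ln\psi^m\le2(1-\psi^m)$. Now $\int_0^{\omega_0}(1-\cos\omega x)\,\omega^{-2}\,d\omega$ is within a constant factor of $\min\{|x|,x^2\}$. Hence
\begin{equation}\label{eq:large}
m\,\E\min\{|D|,D^2\}=O(1).
\end{equation}

\medskip\noindent\textbf{Small fluctuations.}
We claim that for all $s\ge0$,
\begin{equation}\label{eq:small}
m\,\E\min\{|D|,sD^2\}=O(1+\theta s).
\end{equation}
For $\theta\ge1/25$ this follows from \eqref{eq:large}, so assume $\theta<1/25$. Since $\chi\ge0$, and $\chi\ge\chi(1)$ on $[1,\infty)$,
\[
1=\int_0^\infty g\le\frac{1-(1-e^{-\chi(1)})e^{\theta-1}}{1-\theta}.
\]
So $1-e^{-\chi(1)}\le e\theta$, and $\E[Ue^{A-S}]/q\le e^{\chi(1)}\le1+4\theta$. We have $\E[U(S-A)]=0$ and $e^{-x}-1+x\ge\min\{x^2,1\}/3$. Therefore
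\[
\E\bigl[U\min\{(S-A)^2,1\}\bigr]\le12\theta q.
\]
For any $\varepsilon\in(\theta,1/25)$, Markov's inequality gives $\Pr[|S-A|\le5\sqrt\varepsilon]\ge q/2$. Then \eqref{eq:esseen} gives $m\,\E\min\{D^2,\varepsilon\}=O(\varepsilon)$, and in particular $m\Pr[D^2>\varepsilon]=O(1)$. Finally,
\[
\min\{|D|,sD^2\}\le s\min\{D^2,\varepsilon\}+\mathbf 1_{D^2>\varepsilon}+|D|\mathbf 1_{|D|>1}.
\]
Using \eqref{eq:large} and letting $\varepsilon\downarrow\theta$ proves \eqref{eq:small}.

\medskip\noindent\textbf{Integrating the density.}
Let $A_1=(1+1/m)A$ and $\Lambda(t)=(1+A_1)t-mN(t)$. Since $\mu=A/m+1/k$, we have
\[
m\mu<1+A_1\le k\mu,\qquad A_1\le(m+1)\mu.
\]
In particular, $\Lambda$ increases from $0$ to $\infty$. Lemma~\ref{lem:comparison} gives $1-q(t)\ge q\,m\tau(t)\ge Q(t)/(2e)$. So
\[
H(t)=e^{k\mu t-mN(t)}(1-q(t))\ge e^{\Lambda(t)}Q(t)/(2e).
\]
We are done if $Q(t)\ge1/2$. Otherwise $te^{\theta t}\ge\int_0^tg\ge1/2$. For $s\ge t$ we then have $e^{-N(s)}\mu_s=\E[Xe^{-sX}]\le1/s\le2e^{\theta s}$, and
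\[
e^{-N(s)}(\mu-\mu_s)=\tfrac12\E\bigl[D(e^{-sX_0}-e^{-sX_1})\bigr]\le\E\min\{|D|,sD^2\}.
\]
Since $N(s)\ge0$, it follows from \eqref{eq:small} that
\[
\Lambda'(s)\le1+(m+1)(\mu-\mu_s)+\mu_s=O\bigl(e^{\theta s+N(s)}\bigr).
\]
Also $\xi(s)=mN(s)-\ln(q(s)/q)\ge mN(s)-1$, so
\[
g(s)\ge e^{-2}e^{\theta s+N(s)-\Lambda(s)}=\Omega\bigl(\Lambda'(s)e^{-\Lambda(s)}\bigr).
\]
Integrating over $s\ge t$ gives $Q(t)=\Omega(e^{-\Lambda(t)})$, and hence $H(t)=\Omega(1)$.
\end{proof}

\section{Lower bound in Theorem~\ref{thm:gauss}}\label{sec:gauss}

\subsection{A Gaussian bound on correlations}
Pinelis~\cite{Pi} proved Gaussian comparison inequalities for lower tails of sums of nonnegative variables. We need a comparison of this kind for the first moment of the tail, with no loss in the Gaussian limit.

\begin{lemma}\label{lem:levelone}
Let $Y_1,\dots,Y_m$ be independent copies of a finitely supported variable $Y\le\mu$ with mean zero, and let $\sigma^2=(m+1)\E Y^2$. Let $U$ be a $[0,1]$-valued random variable with mean $q=\F(-z)$, where $z\ge3/4$. Then
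\[
\E[U(Y_1+\dots+Y_m)]\le\varphi(z)(\sigma+z\mu).
\]
\end{lemma}
\begin{proof}
We may assume that $Y$ is not identically zero.

\medskip\noindent\textbf{Truncation.}
For $b\ge0$ let $Y^b=\max\{Y,-b\}$ and $\sigma_b^2=(m+1)\E(Y^b)^2$. By continuity, we can choose $b>0$ with $b=(\sigma_b+z\mu)q/\varphi(z)$. Rescale so that $\sigma_b+z\mu=1$. Then $b=q/\varphi(z)\le\F(-3/4)/\varphi(3/4)<0.8$.

Let $I=\Cov(U,\sum_iY_i^b)$, so that $\E[U\sum_iY_i]\le I+qm\,\E Y^b$. By the Cauchy--Schwarz inequality,
\[
\sigma_b^2+b(m+1)\E Y^b=(m+1)\E[YY^b]\le\sigma\sigma_b.
\]
As $\sigma_b\le1$, this gives $qm\,\E Y^b\le\varphi(z)(\sigma-\sigma_b)$. It therefore suffices to prove $I\le\varphi(z)$.

\medskip\noindent\textbf{Tilting in both directions.}
Apply Section~\ref{sec:tilt} to $X=-Y^b$. Replacing $U$ by the variable $1-L$ defined there can only increase $I$, so we may assume $I=q'(0)$. By Lemma~\ref{lem:logconvex}, there is $a\in\mathbb R$ with $q'(t)\ge Ie^{at-\Psi(t)}$ for all $t$. Since $0\le q(t)\le1$,
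\[
I\int_0^\infty e^{at-\Psi(t)}dt\le\F(z),\qquad I\int_{-\infty}^0e^{at-\Psi(t)}dt\le\F(-z).
\]
Let $Z$ be normal with mean $z$ and variance $1$; its density is $\varphi(z)e^{zt-t^2/2}$. Suppose that $I>\varphi(z)$. Jensen's inequality then shows that $(a-z)Z+Z^2/2-\Psi(Z)$ has negative expectation on each of the events $Z>0$ and $Z<0$. Put $c_\pm=\E(\pm Z)_+=\varphi(z)\pm z\F(\pm z)$, and define the positive linear functional
\[
\cL(f)=\E[f(Z);Z>0]/c_++\E[f(Z);Z<0]/c_-.
\]
It vanishes on $f(t)=t$, so
\begin{equation}\label{eq:contra}
\cL(\Psi)>\cL(t^2/2).
\end{equation}

\medskip\noindent\textbf{A Gaussian computation.}
Let $C(x)=\int_x^\infty(v-x)\varphi(v)\,dv$, which is log-concave. Taylor's formula gives $\cL(f)=\int f''K$ when $f(0)=f'(0)=0$, where
\[
K(u)=C(u-z)/C(-z)\quad(u\ge0),\qquad K(u)=C(z-u)/C(z)\quad(u<0).
\]
Let $\Theta(y)=\int e^{yu}K(u)\,du$. Then $\cL(t^2/2)=\Theta(0)$ and $\cL(e^{yt}-1-yt)=y^2\Theta(y)$. Explicitly,
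\[
2\Theta(0)=\frac{\F(z)}{c_+}+\frac{\F(-z)}{c_-},\qquad
y^2\Theta(y)=e^{yz+y^2/2}\left(\frac{\F(z+y)}{c_+}+\frac{\F(-z-y)}{c_-}\right)-2\Theta(0).
\]
For $z=3/4$ these formulas give $\Theta(-0.8)=1.253\ldots$ and $\Theta(0)=1.302\ldots$. By log-concavity of $C$, increasing $z$ increases $K(u)$ for $u>0$ and decreases it for $u<0$. So $\Theta(-0.8)<\Theta(0)$ for all $z\ge3/4$. By convexity, $\Theta\le\Theta(0)$ on $[-0.8,0]$.

Next let $0\le y\le\mu$, so $zy<1$. The ratio $C(x)/\varphi(x)=\int_0^\infty ve^{-xv-v^2/2}dv$ decreases with $x$. Hence the distribution with density proportional to $K$ is stochastically dominated by that of $Z$ given $Z>0$. As $\F$ is log-concave, $\varphi(z)/\F(z)\le z$ and $z^2\ge1/2$, we obtain
\[
\frac{\Theta(y)}{\Theta(0)}\le e^{yz+y^2/2}\frac{\F(z+y)}{\F(z)}\le e^{2zy+z^2y^2}\le(1-zy)^{-2}\le\sigma_b^{-2}.
\]
Thus $\Theta(Y^b)\le\sigma_b^{-2}\Theta(0)$ always. Finally, $\ln x\le x-1$ gives $\Psi(t)\le(m+1)\E[e^{tY^b}-1-tY^b]$. Therefore
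\[
\cL(\Psi)\le(m+1)\E[(Y^b)^2\Theta(Y^b)]\le\Theta(0),
\]
contradicting \eqref{eq:contra}.
\end{proof}

\subsection{Deducing the lower bound}
For $z>0$, write $\gamma(z)=\cG(\F(z))=\inf_{w\ge0}\int_{-\infty}^ze^{wx}\varphi(x)\,dx$. This function is nondecreasing, while
\[
\gamma(z)/z=\inf_{w\ge0}\int_{-\infty}^1e^{wx}\varphi(zx)\,dx
\]
is nonincreasing. In particular, $\cG$ is continuous.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gauss}]
Let $p=\F(z)\ge0.89$, so $z>1.22$. By Proposition~\ref{prop:reduction} and $k\ge m+1$, it suffices to show that for nonnegative, nonconstant $X$ and all $t\ge0$,
\[
H(t):=\E[Le^{t((m+1)\mu-S)}]\ge\gamma(z).
\]
Define $z_t$ by $q(t)=\F(-z_t)$, so that $H(t)=e^{\Psi(t)+N(t)}\F(z_t)$. Let $t_1\le\infty$ be the first time at which $z_t=3/4$, and put $\sigma_t^2=\Psi''(t)=(m+1)\operatorname{Var}_tX$. Apply Lemma~\ref{lem:levelone} to $Y=\mu_t-X$ under the tilted law. This gives
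\begin{equation}\label{eq:ode}
-z_t'\le\sigma_t+z_t\mu_t\qquad(0\le t\le t_1).
\end{equation}

\medskip\noindent\textbf{Up to time $t_1$.}
Let $w(t)=\int_0^t\sigma_se^{N(s)-N(t)}ds$. Integrating \eqref{eq:ode} gives $z_t\ge ze^{-N(t)}-w(t)$. The quantity
\[
\sigma_t^2e^{-2N(t)}=\tfrac{m+1}2\,\E\bigl[D^2e^{-t(X_0+X_1)}\bigr]
\]
is nonincreasing, so
\begin{equation}\label{eq:velocity}
w(t)w'(t)\le\sigma_tw(t)\le\int_0^t\sigma_s^2\,ds=\Psi'(t).
\end{equation}
Hence $\Psi\ge w^2/2$. For $t\le t_1$ we conclude that
\[
H(t)\ge e^{N(t)+w(t)^2/2}\,\F\bigl(ze^{-N(t)}-w(t)\bigr)\ge e^{N(t)}\gamma\bigl(ze^{-N(t)}\bigr)\ge\gamma(z).
\]

\medskip\noindent\textbf{After time $t_1$.}
Suppose $t_1<\infty$. Since $H$ is convex, it remains to show that $H'(t_1)\ge0$. Let $w=w(t_1)$ and $\eta=\varphi(3/4)/\F(3/4)=0.389\ldots$. By \eqref{eq:ode} and \eqref{eq:velocity},
\[
(\ln H)'(t_1)\ge\sigma_{t_1}(w-\eta)+\mu_{t_1}(1-3\eta/4),
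\]
which is nonnegative if $w\ge\eta$. Suppose instead that $w<\eta$. We have $e^{N(t_1)}\ge z/(3/4+w)$, and $e^{w^2/2}/(3/4+w)$ decreases on $[0,\eta]$. So
\[
H(t_1)\ge\frac{z\,e^{\eta^2/2}\F(3/4)}{3/4+\eta}>0.73z>\F(z)=H(0).
\]
The last inequality holds at $z=1.22$, and $\F(z)/z$ is decreasing. By convexity, we again have $H'(t_1)\ge0$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\begin{lemma}\label{lem:construction}
Suppose $\Pr[\operatorname{Bin}(m,a)\ge j]>p>\alpha_d(k)$, and let $B\sim\operatorname{Bin}(k,a)$. Then for all $y\ge0$,
\[
\rho_{d,k}(p)\le\E\bigl[e^{y(ka-B)};B\ge j\bigr].
\]
\end{lemma}
\begin{proof}
Fix a set $V_0$ of $\lfloor an\rfloor$ vertices, and let $G$ consist of the $k$-sets with at least $j$ vertices in $V_0$. For large $n$ we have $\delta_d(G)\ge p\binom{n-d}m$. Take $x=y\mathbf 1_{V_0}$ in the definition of $\capa(G)$, and apply Fact~\ref{fact:cap}.
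\end{proof}

Now let $k\to\infty$ with $d/k\to\delta$, and take $a=\lambda/k$ for a fixed $\lambda$. Write $P_\lambda$ for a Poisson variable of mean $\lambda$. The lemma gives
\begin{equation}\label{eq:poisson}
\limsup\rho_{d,k}(p)\le\inf_{y\ge0}\E\bigl[e^{y(\lambda-P_\lambda)};P_\lambda\ge j\bigr]\qquad\text{whenever }\Pr[P_{(1-\delta)\lambda}\ge j]>p.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:threshold}]
Use Lemma~\ref{lem:construction} with $j=1$, letting $a\downarrow1/k$ as $p\downarrow\alpha_d(k)$. The bound tends to $e^y\bigl((1-1/k+e^{-y}/k)^k-(1-1/k)^k\bigr)$. As $y\to\infty$, this tends to $(1-1/k)^{k-1}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:linear}]
For $j=1$, the right-hand side of \eqref{eq:poisson} is $\cB(\lambda)$, and any $\lambda>-\ln(1-p)/(1-\delta)$ is allowed. Together with $\rho_{d,k}(p)\le p$, this gives the upper bound.

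For the final assertion of the theorem, the case $\delta\ge\delta^*$ was treated in Section~\ref{sec:space}. If $\delta<\delta^*$, let $p$ decrease to $\max\{1/2,1-e^{\delta-1}\}$. The second term of the minimum then tends to $\cB(\max\{1,(\ln2)/(1-\delta)\})<1/2$, so it is eventually less than $p$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gauss}]
Fix $z>\F^{-1}(p)$ and $w\ge0$. Apply \eqref{eq:poisson} with $\delta=0$, $j=\lceil\lambda-z\sqrt\lambda\rceil$ and $y=w/\sqrt\lambda$, and let $\lambda\to\infty$. By the central limit theorem, $\Pr[P_\lambda\ge j]\to\F(z)>p$, and the expectation tends to $\int_{-\infty}^ze^{wx}\varphi(x)\,dx$. Optimising over $w$ and letting $z\downarrow\F^{-1}(p)$ gives $\cG(p)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFHRRS} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov, \emph{Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels}, J. Combin. Theory Ser. A \textbf{119} (2012), 1200--1215.
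\bibitem{CK1} B.~Cuckler and J.~Kahn, \emph{Entropy bounds for perfect matchings and Hamiltonian cycles}, Combinatorica \textbf{29} (2009), 327--335.
\bibitem{CK2} B.~Cuckler and J.~Kahn, \emph{Hamiltonian cycles in Dirac graphs}, Combinatorica \textbf{29} (2009), 299--326.
\bibitem{Es} C.-G.~Esseen, \emph{On the concentration function of a sum of independent random variables}, Z. Wahrsch. Verw. Gebiete \textbf{9} (1968), 290--308.
\bibitem{FHM} A.~Ferber, L.~Hardiman and A.~Mond, \emph{Counting Hamilton cycles in Dirac hypergraphs}, Combinatorica \textbf{43} (2023), 665--680.
\bibitem{FHWYZZ} W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou, \emph{Sharp small-deviation inequalities for sums of independent nonnegative random variables}, arXiv:2607.23980.
\bibitem{Gu} L.~Gurvits, \emph{Van der Waerden/Schrijver--Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all}, Electron. J. Combin. \textbf{15} (2008), R66.
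\bibitem{Gv} S.~Gvozdi\'c, \emph{Counting thresholds for perfect matchings in hypergraphs}, arXiv:2608.19345.
\bibitem{HN} Y.~Han and Z.~Nie, \emph{A sharp refinement of Samuels' inequality via cap moves}, arXiv:2608.22816.
\bibitem{KKKOP} D.~Y.~Kang, T.~Kelly, D.~K\"uhn, D.~Osthus and V.~Pfenninger, \emph{Perfect matchings in random sparsifications of Dirac hypergraphs}, Combinatorica (2024).
\bibitem{KSW} M.~Kwan, R.~Safavi and Y.~Wang, \emph{Counting perfect matchings in Dirac hypergraphs}, arXiv:2408.09589.
\bibitem{Ling} Z.~Ling, \emph{On Samuels' conjecture}, arXiv:2608.18392.
\bibitem{MS} A.~Milojevi\'c and B.~Sudakov, \emph{Perfect matchings in hypergraphs and Feige's inequality}, arXiv:2610.10380.
\bibitem{NW} Z.~Nie and J.~Wei, \emph{On Feige's conjecture}, arXiv:2607.24528.
\bibitem{PSSS} H.~T.~Pham, A.~Sah, M.~Sawhney and M.~Simkin, \emph{A toolkit for robust thresholds}, preprint (2023).
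\bibitem{Pi} I.~Pinelis, \emph{Optimal binomial, Poisson, and normal left-tail domination for sums of nonnegative random variables}, Electron. J. Probab. \textbf{21}, no.~20 (2016).
\end{thebibliography}
\end{document}
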